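\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\pquery}{\textup{\textsf{path-query}}}
\newcommand{\Repair}{\textup{\textsf{Repair}}}

\title{A Simple Deterministic Algorithm for\\ Vertex-Decremental Single-Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex-decremental Single-Source Shortest Paths problem, vertices are deleted one at a time from an undirected $n$-vertex graph with edge lengths in $[1,L]$, and $(1+\eps)$-approximate shortest paths from a fixed source must be reported on request. Chuzhoy and Khanna (STOC 2019) solved this problem against an adaptive adversary, with expected total update time $n^{2+o(1)}\log L$ and expected query time $\tilde O(n\log L)$ for constant $\eps$. Their proof rests on expander-based decompositions, and later proofs rest on other substantial dynamic data structures.

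We give a short, self-contained proof of their theorem, with better bounds. Our algorithm is deterministic, has total update time $\tilde O(n^2\log L/\eps)$, and reports a path in time proportional to its number of edges. For each distance scale it keeps one lazy Even--Shiloach tree on the input graph itself, in which an edge is inspected at a rate inversely proportional to the smaller degree of its endpoints. The only data structure that we take as given is the binary heap.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{vertex-decremental} Single-Source Shortest Paths (SSSP) problem. Its input is a simple undirected graph $G$ with $n$ vertices and $m$ edges, a length $\ell(e)>0$ for every edge $e$, a source $s$, and a parameter $0<\eps<1$. Vertices other than $s$ are then deleted online. Between deletions, the algorithm may receive a query $\pquery(v)$. It must answer with an $s$--$v$ path of length at most $(1+\eps)\dist(s,v)$ in the current graph, or state that $v$ is disconnected from $s$. The adversary is \emph{adaptive} if its deletions may depend on earlier answers, and \emph{oblivious} otherwise. Flow algorithms need both the paths and the adaptivity, since they send flow along a reported path and then modify the graph along that very path. We write $L$ for the ratio between the largest and the smallest edge lengths, and $\tilde O$ hides factors polylogarithmic in $n/\eps$. While reviewing earlier work, we treat $\eps$ as a constant.

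The tree of Even and Shiloach~\cite{ES81} maintains exact shortest paths in an unweighted graph under edge deletions in total time $O(mn)$. Henzinger, Krinninger and Nanongkai~\cite{HKN14} achieved total time $m^{1+o(1)}\log L$ for the approximate problem, against an oblivious adversary. Bernstein and Chechik~\cite{BC16} and Bernstein~\cite{Ber17} obtained deterministic algorithms, for unweighted and weighted graphs respectively, with total time $\tilde O(n^2\log L)$. These algorithms in effect contract the dense (``heavy'') parts of the graph, and so they report distances but no paths.

Chuzhoy and Khanna~\cite[Theorem~1.1]{CK19} showed how to report the paths as well, under vertex deletions. Their algorithm is Las Vegas and withstands an adaptive adversary. Its expected total update time is $O(n^{2+o(1)}\log^3(1/\eps)\log L/\eps^2)$, and its expected query time is $O(n\poly\log n\cdot\log L\cdot\log(1/\eps))$. It retains the machinery of~\cite{Ber17}, and finds routes through the heavy parts by means of a layered decomposition into expander-like cores, computed with the cut-matching game.

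Two later proofs also start from~\cite{Ber17}, and both allow edge deletions. Chuzhoy and Saranurak~\cite{CS21} maintain a layered core decomposition deterministically. Bernstein et al.~\cite{BBG22} recover the paths from a dynamic spanner, and obtain expected total time $\tilde O(n^2\log L)$. Theirs is the most direct earlier route to the theorem that we know of. Still, it requires the entire algorithm of~\cite{Ber17}, including dynamic connectivity, as well as a spanner that withstands an adaptive adversary, which they build from a dynamic expander decomposition.

We show that, for vertex deletions, a single lazy Even--Shiloach tree per distance scale is enough. We never separate the graph into heavy and light parts and we contract nothing, so there are no missing path segments to recover.

\begin{theorem}\label{thm:main}
Let $G$ be a simple undirected $n$-vertex graph with positive edge lengths and a source $s$, and let $0<\eps<1$. There is a deterministic algorithm that processes any online sequence of vertex deletions in total time
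\[
O\!\left(\frac{n^2}{\eps}\cdot\log^2 n\cdot\log^2\frac{n}{\eps}\cdot\log(nL)\right).
\]
It answers $\pquery(v)$ with a simple $s$--$v$ path $P$ in the current graph, of length at most $(1+\eps)\dist(s,v)$, in worst-case time $O(|V(P)|)$. If $v$ is disconnected from $s$, it says so in time $O(1)$.
\end{theorem}

A deterministic algorithm works against an adaptive adversary, even one that sees all of its memory. Both time bounds are within those of~\cite{CK19} for all $n$, $L$ and $\eps$, where, as usual, a logarithmic factor in a running time is understood to be at least $1$. Theorem~\ref{thm:main} therefore implies the main theorem of~\cite{CK19} in full. It can also replace that theorem in their reductions from vertex-capacitated maximum flow, minimum cut and vertex sparsest cut, which use it as a black box.

\paragraph{Other related work.}
Our proof invokes no earlier theorem, but it borrows several ideas. Inspecting an edge less often, at the price of an additive error on that edge, is due to Bernstein~\cite{Ber17}. The inspection rate was tied to a topological order by Probst Gutenberg and Wulff-Nilsen~\cite{PW20} and by Bernstein, Probst Gutenberg and Wulff-Nilsen~\cite{BPW20}, and the same device underlies weighted push-relabel~\cite{BBST24}. Our algorithm is closest in form to the one for acyclic graphs in~\cite{BPW20}. Never lowering a label, even when the quantity it tracks drops, is the idea of the monotone Even--Shiloach tree~\cite{HKN16}. The fact that neighborhoods along a shortest path barely overlap is the basis of~\cite{BC16} and, with length classes, of~\cite{Ber17}. The reciprocal of the smaller endpoint degree is familiar as a sampling rate in sparsification~\cite{ST11}, and the reduction to one distance scale is standard. To our knowledge, what is new is the use of this rate in an Even--Shiloach tree, and the proof that the resulting errors do not accumulate as the degrees change (Lemma~\ref{lem:upper}).

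Like the theorem of~\cite{CK19}, our result concerns vertex deletions only. For edge deletions, deterministic algorithms with almost-linear total time are known~\cite{BPS21,KMP24}, by much heavier methods. Recently, almost-linear time was also achieved for distance estimates in directed graphs, using an interior point method~\cite{CLMW26}.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea informally. The complete proof consists of Section~\ref{sec:prelims}, which defines edge penalties, and Section~\ref{sec:sssp}, which presents and analyzes the algorithm.

\section{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

In this informal section we ignore logarithmic factors, and suppose that all edges have the same length. After rescaling, the distances of interest are about $D=n/\eps$, so an additive error of $O(n)$ is acceptable.

An Even--Shiloach tree keeps a nondecreasing label $d(v)\le D$ for every vertex $v$. The vertex looks for a parent $u$ with $d(u)+\ell(u,v)\le d(v)$, and raises its label by $1$ if it finds none. Inspecting every edge at every label value costs $O(mD)$. Instead, we give each edge the \emph{penalty}
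\[
p(u,v)=\min\{\deg(u),\deg(v)\}.
\]
When $v$ inspects $u$ without success, it ignores $u$ until $d(v)$ has grown by about $p(u,v)$. Since $\sum_e 1/p(e)\le n$ in every graph, we can expect only about $nD$ inspections. Parent pointers still describe real paths, whose lengths are bounded by the labels. The only danger is that the labels grow too large.

\paragraph{A first attempt at the analysis.}
Right after $v$ raises its label, every neighbor $u$ satisfies
\[
d(v)\le d(u)+\ell(u,v)+p(u,v).
\]
If this held at all times, we could sum it along a shortest path. No vertex is adjacent to more than three vertices of such a path, so the penalties would add up to at most $3n$. However, a label may have been set long ago, when the degrees were much larger, and the present shortest path need not have been a shortest path then.

\paragraph{Solution: walking back in time.}
Fix a present shortest path $P$ from $v$ to $s$. We walk from $v$ to $s$, and upon arriving at a vertex we rewind time to the moment when its label was set, so that the inequality above applies. At a vertex $x$ of $P$, let $S$ be the neighborhood of $x$ at that moment. We jump, through a vertex of $S$, to the \emph{last} vertex of $P$ that has a neighbor in $S$. As a penalty is the minimum of two degrees, both edges of the jump can be charged to their endpoints on $P$, and the degree of the middle vertex is irrelevant. The total error is thus $O(\sum|S|)$. After a jump, no neighbor of $S$ lies further along $P$, so the sets $S$ barely overlap and $\sum|S|=O(n)$.

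\paragraph{Where vertex deletions are used.}
Rewinding time brings back vertices, but it never adds an edge between two vertices that are already present. Hence, once we have passed all neighbors of $S$ on $P$, further rewinding cannot create new ones. This would be false for edge deletions.

\paragraph{Handling arbitrary edge lengths.}
We group the edges into classes of roughly equal length, and count degrees within each class. We then jump only when the jump is no longer than the part of $P$ that it skips.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, we assume that $n\ge 2$, and arithmetic on lengths takes unit time. \emph{Time} is the number of deletions performed so far, so it is always less than $n$. The graph at time $t$ is denoted by $G_t$, and distances in it by $\dist_t$. Note that $G_t$ is an \emph{induced} subgraph of $G_{t'}$ for all $t'\le t$. For vertices $x,y$ on a path $P$, the subpath between them is $P[x,y]$, and its length is $\ell(P[x,y])$.

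\paragraph{Classes and penalties.}
Suppose that all edge lengths lie in $[1,2^\lambda)$, for an integer $\lambda$. An edge $e$ has \emph{class} $i\in\{0,\dots,\lambda-1\}$ if $2^i\le\ell(e)<2^{i+1}$. Let $N^i_t(v)$ be the set of vertices joined to $v$ by a class-$i$ edge of $G_t$.

\begin{definition}
The \emph{penalty} at time $t$ of a class-$i$ edge $(u,v)$ of $G_t$ is
$p_t(u,v)=\min\{|N^i_t(u)|,|N^i_t(v)|\}$.
\end{definition}

Penalties are integers between $1$ and $n$. A deletion removes at most one vertex from each neighborhood of a surviving vertex, which gives the following.

\begin{observation}\label{obs:slow}
If $e$ is an edge of $G_t$ and $t'\le t$, then $p_t(e)\le p_{t'}(e)\le p_t(e)+(t-t')$.
\end{observation}

For an edge $e$ of $G_0$, let $t(e)$ be the last time at which $e$ is present. Then $p^*(e)=p_{t(e)}(e)$ is the smallest penalty that $e$ ever has.

\begin{claim}\label{claim:harmonic}
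$\sum_{e\in E(G_0)}1/p^*(e)\le n\lambda(1+\ln n)$.
\end{claim}
\begin{proof}
For a class-$i$ edge $e$, charge $1/p^*(e)$ to an endpoint $v$ with $p^*(e)=|N^i_{t(e)}(v)|$. Fix $v$ and $i$, and list the class-$i$ edges charged to $v$ in nonincreasing order of $t(e)$. If $e$ is the $j$th edge of the list, then the first $j$ edges are all present at time $t(e)$, so $p^*(e)\ge j$. Hence $v$ is charged at most $\sum_{j\le n}1/j\le 1+\ln n$ in each class.
\end{proof}

\section{Decremental Single-Source Shortest Paths}\label{sec:sssp}

We derive Theorem~\ref{thm:main} from the following theorem, which handles a bounded range of distances with additive error.

\begin{theorem}\label{thm:additive}
Let $D=2^\lambda\ge n$ for an integer $\lambda$. Let $G$ be a simple undirected $n$-vertex graph with source $s$ and edge lengths in $[1,D)$, undergoing vertex deletions. There is a deterministic algorithm, with total time $O(nD\lambda\log^2 n)$, that maintains labels $d(v)\in\{0,\dots,D\}$ and parent pointers. After initialization and after each deletion, every vertex $v$ of the current graph has the following properties.
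\begin{enumerate}
\item[\textup{(P1)}] If $d(v)<D$, then the parent pointers lead from $v$ to $s$ along a simple path of the current graph, of length at most $d(v)$.
\item[\textup{(P2)}] $d(v)\le\dist(s,v)+8n\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:additive}]
Scale the lengths to lie in $[1,L]$. Let $\lambda$ be the smallest positive integer with $2^\lambda\ge 27n\lambda/\eps$, and let $D=2^\lambda$. By minimality $D<54n\lambda/\eps$, and so $\lambda=O(\log(n/\eps))$.

For each integer $0\le j\le\log(nL)$, let $\delta_j=\eps2^j/(9n\lambda)$. Let $H_j$ be obtained from $G$ by keeping only the edges with $\ell(e)<2^{j+1}$, and giving each of them the length $\lceil\ell(e)/\delta_j\rceil$. These lengths are at least $1$ and less than $18n\lambda/\eps+1<D$. We apply Theorem~\ref{thm:additive} to every $H_j$, and denote its labels by $d^j$. After initialization and after each deletion, we record for every vertex $v$ an index $j$ that minimizes $\delta_jd^j(v)$ subject to $d^j(v)<D$, if there is one. The total time is $O(nD\lambda\log^2n\cdot\log(nL))$, which is the claimed bound.

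To answer $\pquery(v)$, we follow the parent pointers from $v$ in the recorded graph $H_j$. By (P1), this gives a simple path to $s$ whose length in $G$ is at most $\delta_jd^j(v)$. If no index is recorded, we report that $v$ is disconnected from $s$.

It remains to exhibit a good index for every $v\ne s$ that is connected to $s$. Choose $j$ with $2^j\le\dist(s,v)<2^{j+1}$. A shortest $s$--$v$ path of $G$ is contained in $H_j$, and rounding adds less than $1$ to each of its fewer than $n$ edges. By (P2),
\[
d^j(v)\le\frac{\dist(s,v)}{\delta_j}+n+8n\lambda\le\frac{\dist(s,v)}{\delta_j}+9n\lambda<\frac{27n\lambda}{\eps}\le D.
\]
So $j$ is eligible, and $\delta_jd^j(v)\le\dist(s,v)+\eps2^j\le(1+\eps)\dist(s,v)$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:additive}.

\subsection{The Algorithm}

\paragraph{Data structures.}
We view every edge as two opposite arcs. Each vertex $v$ has a label $d(v)$, and each arc $(v,u)$ has an integer \emph{alarm} $\alpha(v,u)$. All labels and alarms are initially $0$. At time $t$, the arc $(v,u)$ is \emph{due} if
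\[
\alpha(v,u)\le d(v)+t.
\]
Thus the ``clock'' $d(v)+t$ of $v$ advances both when its label grows and when a vertex is deleted; the latter compensates for the decrease in penalties. A vertex $v$ is \emph{active} if $v\ne s$, it has no parent, and $d(v)<D$.

We keep the active vertices in a binary heap ordered by label, and the arcs leaving each vertex in a binary heap ordered by alarm. We also store the class of every edge and the $n\lambda$ counters $|N^i_t(v)|$, so that a penalty can be evaluated in constant time.

\paragraph{Vertex deletions.}
At initialization we call Procedure $\Repair(0)$, shown in Figure~\ref{fig:repair}. At the $t$th deletion, we remove the vertex and all arcs incident to it, update the counters, and call $\Repair(t)$. This is the entire algorithm. Labels never decrease, and $d(s)=0$ throughout.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
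\begin{center}\textsc{Procedure} $\Repair(t)$\end{center}
Erase all parent pointers. While some vertex is active, let $v$ be an active vertex with the smallest label, let $(v,u)$ be any due arc leaving $v$ if there is one, and perform the step that applies:
\begin{itemize}
\item \textbf{Raise.} If no arc leaving $v$ is due, increase $d(v)$ by $1$.
\item \textbf{Attach.} If $d(u)+\ell(u,v)\le d(v)$, make $u$ the parent of $v$.
\item \textbf{Postpone.} If $d(u)+\ell(u,v)>d(v)$, set $\alpha(v,u)\leftarrow d(v)+t+p_t(u,v)$.
\end{itemize}
\end{minipage}}
\caption{Procedure \Repair.}\label{fig:repair}
\end{figure}

\paragraph{Running time.}
Each step takes time $O(\log n)$. Over the whole execution there are at most $nD$ Raise steps. There are at most $n$ Attach steps per call, and so at most $n^2\le nD$ in total.

Consider now one of the two arcs of an edge $e$. It is postponed only when it is due, and at that moment its alarm is at most $D+n\le 2D$. The Postpone step increases the alarm by at least $p^*(e)$. The arc is therefore postponed at most $1+2D/p^*(e)\le 3D/p^*(e)$ times. By Claim~\ref{claim:harmonic}, there are $O(nD\lambda\log n)$ Postpone steps in total.

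The remaining work is to initialize, to remove arcs, and to rebuild the heap of active vertices in each call. It takes time $O(n^2(\lambda+\log n))$. The total time is thus $O(nD\lambda\log^2n)$.

\paragraph{Proof of Property (P1).}
Suppose that $v$ is attached to $u$. Then $d(u)<d(v)<D$, so $u$ is not active by the choice of $v$. Hence $u$ is $s$ or already has a parent. Neither $u$ nor $v$ is active again during this call, so $d(u)+\ell(u,v)\le d(v)$ still holds when the call ends. At that point every vertex $v\ne s$ with $d(v)<D$ has a parent. Labels strictly decrease along the parent pointers, so the pointers lead from $v$ to $s$ along a simple path. Summing the inequalities along this path bounds its length by $d(v)$.

\subsection{Completing the Proof of Theorem~\ref{thm:additive}}

It remains to establish (P2). We write $d_t(v)$ for the label of $v$ when $\Repair(t)$ ends. For a vertex $v$ of $G_t$, let
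\[
r(v,t)=\min\{t'\le t:\ d_{t'}(v)=d_t(v)\}
\]
be the time at which $v$ received the label that it has at time $t$.

\begin{definition}
A vertex $v$ of $G_t$ is \emph{relaxed at time $t$} if $d_t(v)\le d_t(u)+\ell(u,v)+p_t(u,v)$ for every edge $(u,v)$ of $G_t$.
\end{definition}

\begin{claim}\label{claim:relaxed}
Every vertex $v$ of $G_t$ is relaxed at time $r=r(v,t)$.
\end{claim}
\begin{proof}
This is clear if $d_r(v)=0$. Otherwise, $\Repair(r)$ raised the label of $v$ from $d_r(v)-1$ to $d_r(v)$. Let $(u,v)$ be an edge of $G_r$. At that step the arc $(v,u)$ was not due, so its alarm was at least $d_r(v)+r$. Being positive, this alarm had been set by a Postpone step at some time $t'\le r$. It therefore equals $b+t'+p_{t'}(u,v)$, where $b$ is the label that $v$ had at the Postpone step. Since labels never decrease, the condition of that step gives $b<d_r(u)+\ell(u,v)$. By Observation~\ref{obs:slow},
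\[
d_r(v)\le b+p_{t'}(u,v)-(r-t')\le b+p_r(u,v)<d_r(u)+\ell(u,v)+p_r(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
Every vertex $v$ of $G_t$ satisfies $d_t(v)\le\dist_t(s,v)+8n\lambda$.
\end{lemma}
\begin{proof}
We may assume that $v$ is connected to $s$. Let $P$ be a shortest path in $G_t$, directed from $v$ to $s$. This path is also present at all earlier times. The \emph{class} of a vertex $y\ne s$ of $P$ is the class of the edge of $P$ that leaves $y$.

We will choose vertices $v=x_0,x_1,\dots,x_q=s$, appearing in this order on $P$, and times $t\ge t_0\ge t_1\ge\dots\ge t_q$, such that $x_k$ is relaxed at time $t_k$. For $k<q$, we let $S_k=N^i_{t_k}(x_k)$, where $i$ is the class of $x_k$, and we let $S_q=\emptyset$. The construction will ensure that, for all $k<q$,
\begin{equation}\label{eq:step}
d_{t_k}(x_k)\le d_{t_{k+1}}(x_{k+1})+\ell(P[x_k,x_{k+1}])+|S_k|+|S_{k+1}|.
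\end{equation}

\medskip\noindent\textbf{The construction.}
Let $x_0=v$ and $t_0=r(v,t)$. Suppose that $x_k\ne s$ and $t_k$ have been chosen, and let $i$ be the class of $x_k$. A vertex $y\ne s$ that lies after $x_k$ on $P$ is a \emph{target} for $x_k$ if
\[
y\text{ has class }i,\qquad \ell(P[x_k,y])\ge 2^{i+2},\qquad\text{and}\qquad N^i_0(y)\cap S_k\ne\emptyset.
\]
Note that the neighborhood of $y$ is taken in the initial graph. There are two cases. In both, $t_{k+1}$ has the form $r(x_{k+1},\cdot)$, so $x_{k+1}$ is relaxed at time $t_{k+1}$ by Claim~\ref{claim:relaxed}.

\smallskip\noindent\emph{Case 1: there is no target.}
Let $x_{k+1}$ be the successor of $x_k$ on $P$, and let $t_{k+1}=r(x_{k+1},t_k)$. The edge $(x_k,x_{k+1})$ has class $i$, so its penalty at time $t_k$ is at most $|S_k|$. Since $x_k$ is relaxed at time $t_k$ and $d_{t_k}(x_{k+1})=d_{t_{k+1}}(x_{k+1})$, Inequality~\eqref{eq:step} follows.

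\smallskip\noindent\emph{Case 2: there is a target.}
Let $x_{k+1}=y$ be the \emph{last} target on $P$, and let $w\in N^i_0(y)\cap S_k$. Both $w$ and $y$ are vertices of $G_{t_k}$, which is an induced subgraph of $G_0$. Hence the class-$i$ edge $(w,y)$ is present at time $t_k$ and at all earlier times. Let $t'=r(w,t_k)$ and $t_{k+1}=r(y,t')$. Then
\[
p_{t_k}(x_k,w)\le|S_k|\qquad\text{and}\qquad p_{t'}(w,y)\le|N^i_{t'}(y)|\le|N^i_{t_{k+1}}(y)|=|S_{k+1}|,
\]
where the equality holds because $y$ has class $i$. As $x_k$ is relaxed at time $t_k$, and $w$ is relaxed at time $t'$ by Claim~\ref{claim:relaxed}, we get
\begin{align*}
d_{t_k}(x_k)&\le d_{t_k}(w)+2^{i+1}+|S_k|,\\
d_{t_k}(w)=d_{t'}(w)&\le d_{t'}(y)+2^{i+1}+|S_{k+1}|.
\end{align*}
Since $d_{t'}(y)=d_{t_{k+1}}(y)$ and $2^{i+2}\le\ell(P[x_k,y])$, Inequality~\eqref{eq:step} follows again.

\smallskip
In both cases we advance along $P$, so the construction reaches $s$.

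\medskip\noindent\textbf{Bounding the overlap.}
We claim that, for each class $i$, a vertex $w$ lies in at most four of the sets $S_k$ for which $x_k$ has class $i$. Suppose instead that it lies in five of them, with indices $k_1<\dots<k_5$. The subpath $P[x_{k_1},x_{k_5}]$ contains the four class-$i$ edges that leave $x_{k_1},\dots,x_{k_4}$, so its length is at least $2^{i+2}$. Moreover, $w\in S_{k_1}$ and $w\in S_{k_5}\subseteq N^i_0(x_{k_5})$. Thus $x_{k_5}$ is a target for $x_{k_1}$. But then $x_{k_1+1}$, being the last target, does not precede $x_{k_5}$ on $P$. This contradicts $k_1+1\le k_2<k_5$.

It follows that $\sum_k|S_k|\le 4n\lambda$. Summing~\eqref{eq:step} over all $k<q$, and using $d_{t_q}(s)=0$, we conclude that
\[
d_t(v)=d_{t_0}(x_0)\le\ell(P)+2\sum_k|S_k|\le\dist_t(s,v)+8n\lambda.\qedhere
\]
\end{proof}

Lemma~\ref{lem:upper} is Property (P2). This proves Theorem~\ref{thm:additive}, and with it Theorem~\ref{thm:main}.

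\end{document}
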